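\documentclass[12pt]{article}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the conjugacy of commuting formal pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $L_1,\dots,L_n$ be formal pseudo-differential operators in $n$
variables, and suppose that each difference $M_i=L_i-\p_i$ has negative
order. A {\it dressing operator} for them is an operator $S$ such that $S-1$
has negative order and
$$L_i=S^{-1}\p_iS,\qquad i=1,\dots,n.$$
Parshin's conjugacy theorem \cite[theorem 1]{P} asserts that such an $S$
exists exactly when the $L_i$ commute, and that it is unique up to a factor
with constant coefficients. It is stated for two rings: $E$, where the
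coefficients are formal power series, and $\cR$, where they are rapidly
decreasing functions.

For $E$ and $n=1$ the result goes back to Sato \cite{SS}. The proof in
\cite{P} removes the $M_i$ one order at a time. At each step one computes
the leading terms of the commutators $[L_i,L_j]$, integrates a closed form
by the Poincar\'e lemma, conjugates all the operators and estimates the new
remainders. Then $S$ is the infinite product of these corrections. Zheglov
has extended the theorem to other rings, see \cite[\S 3.2]{Z1} and
\cite[theorem 5.1]{Z2}; in the latter work $S$ is again an infinite product.

The aim of this note is to replace that process by a formula. In the ring
$E$ it reads
$$S=1+\sum_j x_j(N+1)^{-1}M_j,\qquad\mbox{where}\quad
NX=\sum_i x_i(\p_iX-XL_i).$$
The inverse is a geometric series, and the formula is verified in two lines
from the Heisenberg relations. There is no induction, no computation of
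leading terms, no appeal to the Poincar\'e lemma and no infinite product.
From \cite{P} we take only the definitions.

The devices we use are familiar in other settings. We regard $S$ as a
horizontal section of a flat connection and solve only the radial equation,
as in the Fock--Schwinger gauge. The remaining equations then follow from a
uniqueness statement, as in Fedosov's construction of flat sections
\cite{F}. The formula itself is a covariant form of the usual homotopy
operator for differential forms. A different formula for horizontal sections
over power series, of Taylor type, is in Katz \cite[proposition 8.9]{K}. For
the ring $\cR$ we use formal analogues of the two Jost solutions of
scattering theory.

The definitions are recalled in \S 1 and the theorem is proved in \S 2. One
case of the statement in \cite{P}, the ring $\cR$ with $n=1$, is false as
printed. In \S 3 we give a counterexample and the condition which has to be
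added in this case. All the other cases are proved as stated, independently
of \S 3.

\section{Rings $E$ and $\cR$}

Let $k$ be a field of characteristic $0$ and put $d_i=\p/\p x_i$. By $A$ we
denote either $k[[x_1,\dots,x_n]]$, or a subalgebra of $C^\infty(\RR^n)$
stable under all $d_i$. In the second case $k=\RR$ and $A$ need not contain
$1$.

\smallskip
{\sc Definition 1.} $\Psi(A)=A((\p_1^{-1}))\dots((\p_n^{-1}))$ is the
associative ring of iterated Laurent series $X=\sum a_\alpha\p^\alpha$,
$a_\alpha\in A$, with the product
\begin{equation}\label{prod}
(a\p^\alpha)(b\p^\beta)=\sum_{\gamma\ge0}\binom{\alpha}{\gamma}
a\,d^\gamma(b)\,\p^{\alpha+\beta-\gamma}.
\end{equation}
The {\it order} $\ord X$ is the largest exponent of $\p_n$ occurring in $X$,
with $\ord 0=-\infty$. The operators of negative order form the subspace
$\Psi(A)_-$.

\smallskip
For algebras of smooth functions, expressions such as $1+X$ and $\p_i+X$ are
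understood in $\Psi(C^\infty(\RR^n))$.

\smallskip
{\sc Definition 2.} A function $f\in C^\infty(\RR^n)$ is {\it rapidly
decreasing on} a set $Z\subset\RR^n$ if all the functions
$x^\alpha d^\beta f$, $\alpha,\beta\ge0$, are bounded on $Z$. These
functions form an algebra stable under the $d_i$. For $Z=\RR^n$ we denote it
by $R$, and we set
$$E=\Psi(k[[x_1,\dots,x_n]]),\qquad \cR=\Psi(R).$$

A linear map $A\to A$ acts on operators coefficient by coefficient and does
not raise the order. With this convention, (\ref{prod}) gives
$$[\p_i,X]=d_iX,\qquad \ord(XY)\le\ord X+\ord Y.$$
A series of operators converges if the orders of its terms tend to
$-\infty$. In particular, $1+\Psi(A)_-$ is a group.

\begin{lem}
Let $\phi:A\to A$ be a linear bijection, and let $K$ be a linear map of
$\Psi(A)_-$ to itself with $\ord(KX)\le\ord X-1$ for all $X$. Then $\phi-K$
is bijective on $\Psi(A)_-$.
\end{lem}

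{\sc Proof.} The inverse is $\sum_{m\ge0}(\phi^{-1}K)^m\phi^{-1}$. This
series converges on every operator, because its $m$-th term lowers the order
by at least $m$.

\section{The conjugacy theorem}

\begin{thm}[Parshin]
Let $A=k[[x_1,\dots,x_n]]$ with $n\ge1$, or $A=R$ with $n\ge2$. For
operators $L_i=\p_i+M_i$, $M_i\in\Psi(A)_-$, $i=1,\dots,n$, the following
are equivalent:

i) the $L_i$ commute pairwise;

ii) some $S\in1+\Psi(A)_-$ satisfies $L_i=S^{-1}\p_iS$ for all $i$.

\noindent
For any two such operators $S$ and $S'$, the element $S'S^{-1}$ of
$1+\Psi(A)_-$ has constant coefficients.
\end{thm}

{\sc Proof.} Since the $\p_i$ commute, ii) implies i). If
$S^{-1}\p_iS=S'^{-1}\p_iS'$, then $d_i(S'S^{-1})=[\p_i,S'S^{-1}]=0$, which
gives the last assertion. These two arguments hold for every $A$ of \S 1 and
every $n$.

Now assume i) and consider the linear maps
$$\nabla_iX=\p_iX-XL_i=d_iX-XM_i.$$
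We need $S\in1+\Psi(A)_-$ with $\nabla_iS=0$ for all $i$. The $\nabla_i$
commute with each other, since the left multiplications by the $\p_i$ and
the right multiplications by the $L_j$ all commute. Note also that
$\nabla_i1=-M_i$.

\smallskip
{\it The ring $E$.} Write $x_j$ for the left multiplication by $x_j$, and
put $N=\sum_ix_i\nabla_i$. From $[\nabla_i,\nabla_j]=0$ and
$[\nabla_i,x_j]=\delta_{ij}$ we get
\begin{equation}\label{heis}
Nx_j=x_j(N+1),\qquad (N+1)\nabla_j=\nabla_jN.
\end{equation}
We have $N+1=\phi-K$, where $\phi=1+\sum_i x_id_i$ and $KX=\sum_i x_iXM_i$.
The map $\phi$ multiplies a monomial of degree $m$ in $x$ by $m+1$, so it is
bijective on $A$. By lemma 1, $N+1$ is bijective on $E_-$. Put
\begin{equation}\label{S}
S=1+\sum_jx_j(N+1)^{-1}M_j\ \in\ 1+E_-.
\end{equation}
Then (\ref{heis}) gives
$$NS=N1+\sum_jx_jM_j=0,$$
$$(N+1)\nabla_jS=\nabla_jNS=0.$$
Since $\nabla_jS\in E_-$, we conclude that $\nabla_jS=0$ for all $j$.

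\smallskip
{\it The ring $\cR$.} Here $\nabla_1$ takes the place of both $N$ and $N+1$.
Let $R^l$, $R^r$, $R^0$ be the algebras of functions rapidly decreasing on
the sets $x_1\le0$, $x_1\ge0$, $x_1=0$ respectively. On $R^l$ the map $d_1$
has the inverse
$$f\mapsto\int_{-\infty}^0f(x+te_1)\,dt,\qquad e_1=(1,0,\dots,0).$$
The integral lies in $R^l$ because $|x+te_1|^2\ge|x|^2+t^2$ for $x_1,t\le0$.
By lemma 1, $\nabla_1$ is bijective on $\Psi(R^l)_-$. Put
$$S_l=1+\nabla_1^{-1}M_1\ \in\ 1+\Psi(R^l)_-.$$
Then $\nabla_1S_l=0$, so $\nabla_1\nabla_jS_l=\nabla_j\nabla_1S_l=0$. Since
$\nabla_jS_l\in\Psi(R^l)_-$, we get $\nabla_jS_l=0$ for all $j$. In the same
way we obtain a dressing operator $S_r\in1+\Psi(R^r)_-$.

Both operators lie in the group $1+\Psi(R^0)_-$. By the uniqueness proved
above, the coefficients of $S_rS_l^{-1}-1$ are constants belonging to $R^0$.
For $n\ge2$ the hyperplane $x_1=0$ is unbounded, so these constants vanish.
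Hence $S_l=S_r$, and this operator is in $1+\cR_-$ because $R^l\cap R^r=R$.
The theorem is proved.

\smallskip
{\sc Remark 1.} The proof of (\ref{S}) uses only that the coefficient
algebra is stable under $x_i$ and $d_i$, and that $\phi$ is bijective on it.
Since $\phi^{-1}f(x)=\int_0^1f(tx)\,dt$, the same formula gives a dressing
operator when the coefficients are polynomials, convergent power series or
arbitrary smooth functions on $\RR^n$.

\section{The ring $\cR$ in one variable}

Let $n=1$ and write $x$, $\p$ for $x_1$, $\p_1$. Condition i) of theorem 1
is now empty, but ii) can fail in $\cR$. Take
$$L=\p+e^{-x^2}\p^{-1}.$$
If $S=1+b\p^{-1}+\dots$ satisfies $\p S=SL$, then $b'=e^{-x^2}$. No $b\in R$
has this derivative, since $\int e^{-x^2}dx\ne0$.

The correct statement is parallel to Parshin's criterion for Laurent
coefficients \cite[theorem 2]{P}, and its proof is a formal version of the
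trace identities of scattering theory \cite{ZF}. For $X\in\RR[\p]+\cR$ let
$\tr X$ be the integral over $\RR$ of the coefficient of $\p^{-1}$ in $X$.
This is Adler's trace \cite{A}.

\begin{thm}
For $n=1$ and $L\in\p+\cR_-$ the following are equivalent:

i) $\tr L^m=0$ for all $m\ge1$;

ii) $L=S^{-1}\p S$ for some $S\in1+\cR_-$.
\end{thm}

{\sc Proof.} Let $a\in R$ and $b\in\RR+R$, and let $p$, $q$ be integers with
$s=p+q+1$. The coefficient of $\p^{-1}$ in $[a\p^p,b\p^q]$ is zero if $s<0$.
If $s\ge0$, then $\binom qs=(-1)^s\binom ps$, and the coefficient equals
$$\binom ps\bigl(ab^{(s)}-(-1)^sa^{(s)}b\bigr).$$
Its integral vanishes by integration by parts. Since
$SL^mS^{-1}-L^m=[S-1,L^mS^{-1}]$, it follows that
\begin{equation}\label{inv}
\tr\,(SLS^{-1})^m=\tr L^m\qquad\mbox{for every }S\in1+\cR_-.
\end{equation}
Thus ii) implies i).

Suppose that ii) fails. The operators $S_l$ and $S_r$ of \S 2 exist for
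$n=1$ as well, and now they must differ. By uniqueness,
$$S_rS_l^{-1}=1+c\p^{-m}+\dots$$
for some $m\ge1$ and some constant $c\ne0$; the dots stand for terms of
lower order. Choose a smooth function $\chi$ equal to $0$ for $x\le-1$ and
to $1$ for $x\ge1$. Then $S=(1-\chi)S_l+\chi S_r$ belongs to $1+\cR_-$, and
$$\p S-SL=\chi'\,(S_r-S_l)=c\chi'\p^{-m}+\dots$$
Hence
$$SLS^{-1}=\p-c\chi'\p^{-m}+\dots,\qquad
(SLS^{-1})^m=\p^m-mc\chi'\p^{-1}+\dots$$
By (\ref{inv}), $\tr L^m=-mc\ne0$, so i) fails too.

\end{document}
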